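\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Gnp}{G_{n,p}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Ncap}{N^{\cap}}
\newcommand{\Ncup}{N^{\cup}}

\title{The clique chromatic number of very dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique coloring of a graph is a vertex coloring in which every maximal clique with at least two vertices receives at least two colors. For every edge-probability $p\to1$, we show that the number of colors needed for the random graph $\Gnp$ typically takes one of at most two explicit values, and that it takes a single value outside of narrow windows. In particular, for every fixed $k\ge2$ we locate a sharp threshold for $k$-clique-colorability, including its leading constant. For $k=2$ this threshold is $1-p=(4\log n/(3en))^{1/3}$.

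The main difficulty is that maximal cliques can have polynomial size, which makes Janson's inequality too weak for the required union bounds. We instead combine a differential inequality from percolation theory with lower bounds on the number of edge changes needed to destroy all relevant cliques.
\end{abstract}

\section{Introduction}
For which edge-probabilities can a random graph be colored with $k$ colors? In this paper we study this question for clique colorings. Earlier work on this variant determined the order of magnitude or the asymptotics of the number of colors. We show that in very dense random graphs one can determine the number itself.

The \emph{clique chromatic number} $\chi_c(G)$ is the least $k$ such that the vertices of $G$ can be $k$-colored without a monochromatic inclusion-maximal clique of size at least two; see~\cite{DSSW,BGGPS} for background. Adding edges can increase or decrease~$\chi_c(G)$, so the general theory of monotone thresholds does not apply.

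The parameter $\chi_c(\Gnp)$ of the binomial random graph on $V=\{1,\dots,n\}$ was first studied by McDiarmid, Mitsche and Pra{\l}at~\cite{MMP}, and then by Alon and Krivelevich~\cite{AK} and by Lichev, Mitsche and Warnke~\cite{LMW}. For large $p$, the results of Fernandez and Warnke~\cite{FW} and of Demidovich and Zhukovskii~\cite{DZ} give, with high probability (whp),
\[
\chi_c(\Gnp)=\begin{cases}
\Theta(\log (n)/p) & \text{if $n^{-1/3+\eps}\ll p\ll1$,}\\
(\tfrac12+o(1))\log (n)/p & \text{if $n^{-o(1)}\le p\ll1$,}\\
\tfrac12\log_{1/(1-p)}(n)-\Theta(\log\log n) & \text{if $p\in[1/2,1)$ is constant.}
\end{cases}
\]
These results stop short of the range $p\to1$, in which $\chi_c(\Gnp)$ has to descend from logarithmic order to the value $\chi_c(K_n)=2$.

\subsection{Main results}
Our main result describes this descent. Throughout we write $q:=1-p$.

\begin{theorem}[Main result: exact value]\label{thm:main}
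Fix $\eps>0$. Suppose that $n^{-1/2}\le q\ll1$, and define
\[
\xi:=\frac12+\frac{\log\bigl(en/(2\log(nq))\bigr)}{2\log(1/q)} .
\]
Then whp
\[
\Bigl\lceil \xi-\frac{\eps}{\log(1/q)}\Bigr\rceil\ \le\ \chi_c(\Gnp)\ \le\ \Bigl\lceil \xi+\frac{\eps}{\log(1/q)}\Bigr\rceil .
\]
If $q\le n^{-1/2}$, then whp $\chi_c(\Gnp)=2$.
\end{theorem}

So $\chi_c(\Gnp)$ is concentrated on at most two values whenever $p\to1$. It whp equals $\lceil\xi\rceil$ as soon as $\xi$ has distance $\Omega(1/\log(1/q))$ from the integers, and in that case a simple greedy coloring is exactly optimal. The error term is small enough to locate each jump within a factor of $1+o(1)$ in $q$.

\begin{theorem}[Sharp thresholds]\label{thm:threshold}
Fix $k\ge2$ and $\eps>0$, and set
\[
q_k:=\Bigl(\frac{4(k-1)}{e(2k-1)}\cdot\frac{\log n}{n}\Bigr)^{1/(2k-1)} .
\]
If $q\ll1$, then whp $\chi_c(\Gnp)\le k$ when $q\le(1-\eps)q_k$, and whp $\chi_c(\Gnp)>k$ when $q\ge(1+\eps)q_k$.
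\end{theorem}

\begin{corollary}[Polynomial range]\label{cor:poly}
For fixed $\alpha\in(0,1)$ and $p=1-n^{-\alpha}$, whp $\chi_c(\Gnp)=\lceil(1+\alpha)/(2\alpha)\rceil$.
\end{corollary}

The jumps thus occur near $q=n^{-1/3},n^{-1/5},n^{-1/7},\dots$. We emphasize that all of our results concern $p\to1$: we do not resolve the open problems posed in~\cite{FW}, which concern $p\to0$.

\subsection{Proof difficulties and strategy}
We work in the complement $\Gamma$ of $\Gnp$, which is distributed as $G_{n,q}$. From now on, edges, neighbors and independent sets refer to $\Gamma$. Call a vertex set \emph{admissible} if it contains no maximal independent set. Since whp $\Gnp$ has no isolated vertex, a clique coloring is a partition of $V$ into admissible sets.

There are two natural reasons for a set $W$ to be admissible. It may avoid the closed neighborhood of some vertex. Or it may be so small that none of its independent sets dominates the rest of the graph; for typical sets, the critical size turns out to be
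\[
w^*:=\sqrt{\frac{2n\log(nq)}{eq}} .
\]
The greedy coloring of~\cite{MMP} uses the first reason $k-1$ times. This leaves a common neighborhood of size about $nq^{k-1}$, which can serve as the last class if $nq^{k-1}\le(1-\eps)w^*$.

For the lower bound we use the iterative scheme of Demidovich and Zhukovskii~\cite{DZ}: each large color class nearly avoids some neighborhood, and one passes to that neighborhood and repeats. Exact results require two further ingredients.
\begin{itemize}
\item[(i)] We must show that \emph{every} common neighborhood of size $(1+\eps)w^*$ contains a maximal independent set, even after the deletion of some vertices. No constant factor may be lost here, and the event in question is not monotone.
\item[(ii)] We must handle all possible large classes by a union bound. The relevant independent sets have size about $\log(n)/q$, and for small $q$ they overlap too much for Janson's inequality, which is the tool used in~\cite{AK,DZ,FW}.
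\end{itemize}
In both cases we show that, at a slightly perturbed density, the expected number of edge changes needed to destroy all solutions is large. An inequality of Grimmett and Piza~\cite{GP} turns this into an exponentially small failure probability. A similar edit distance for independent sets was studied by Krivelevich, Sudakov, Vu and Wormald~\cite{KSVW}; see Wang and Zeng~\cite{WZ} for another route to uniform bounds on independent sets. As in~\cite{AK,DZ,FW}, vertices with few neighbors in a class are dominated by vertices picked from private lists.

\subsection{Organization of the paper}
The next subsection states two technical results and derives the main theorems from them. They are proved in Sections~\ref{sec:common} and~\ref{sec:large}. Section~\ref{sec:two} contains an additional argument for $q$ close to $n^{-1/3}$. Standard estimates are proved in Section~\ref{sec:deferred}, the upper bound in Section~\ref{sec:upper}, and Section~\ref{sec:conclusion} lists open problems.

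\subsection{Main technical results: proofs of Theorems~\ref{thm:main} and~\ref{thm:threshold}}\label{sec:technical}
We use the notation
\[
\ell:=\log n,\qquad d:=nq,\qquad \theta:=-\log(1-q),\qquad \delta:=\ell^{-2},\qquad r:=\sqrt d/\ell^{13}.
\]
Note that $\theta=(1+o(1))q$. Let $\Ncap(A)$ be the set of common neighbors of $A$, with $\Ncap(\emptyset)=V$. Let $\Ncup(A)$ be the set of vertices outside $A$ with a neighbor in $A$. A set $S$ \emph{dominates} $Y$ if every vertex of $Y$ has a neighbor in $S$. If an independent subset of $W$ dominates $V\setminus W$, then $W$ is not admissible, since every maximal extension of that subset stays inside $W$. We assume that $n$ is large and ignore rounding where it is harmless.

In the rest of this subsection's statements, and in Sections~\ref{sec:common}--\ref{sec:deferred}, we assume that
\begin{equation}\label{eq:range}
nq^3\ge1\qquad\text{and}\qquad q\ll1 .
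\end{equation}
Then $\log d=\Theta(\ell)$, and $1/q\le(n/q)^{1/4}\le\sqrt d$. Our first technical result handles the last color class.

\begin{theorem}[Common neighborhoods]\label{thm:common}
Fix $\eps>0$. Whp the following holds. If $|A|\le\ell$, $|\Ncap(A)|\ge(1+\eps)w^*$ and $|R|\le r$, then $\Ncap(A)\setminus R$ is not admissible.
\end{theorem}

The second result needs some parameters. Let $b$ be a sufficiently large absolute constant, and set $L:=\ell^b$. Exponents written as $O(1)$ never depend on $b$. By passing to subsequences, we may assume that one of the following two ranges applies. For integers $2\le a\le\ell$ we define
\begin{equation}\label{eq:param}
\begin{aligned}
&\text{Range I } (q\le L^{-3}): & u_a&:=L\sqrt{n/q}, & m&:=L(n/q)^{1/4},\\
&\text{Range II } (q> L^{-3}): & u_a&:=a^bq^{-1/2}w^*, & m&:=\ell^2n^{0.4}.
\end{aligned}
\end{equation}
An \emph{$a$-core} is the set of the $2au_a$ smallest elements of a set of the form $\Ncap(A)$ with $|A|\le\ell$, or of the form $\Ncup(A)$ with $|A|\le1/q$, provided that this set has at least $2au_a$ elements.

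\begin{theorem}[Large sets]\label{thm:large}
Whp the following holds for all $2\le a\le\ell$ and all disjoint $W,Y\subseteq V$. If $W$ contains at least $u_a$ vertices of some $a$-core, and every vertex of $Y$ has at least $m$ neighbors in $W$, then some independent subset of $W$ dominates $Y$.
\end{theorem}

We also need some pseudorandom properties, whose proofs are deferred to Section~\ref{sec:deferred}. Put
\[
h:=m/\ell^2,\qquad t_a:=100\log(2a)/q,\qquad j_0:=\bigl\lfloor \ell/(20\log(1/q))\bigr\rfloor .
\]
In Range II, a set $J\subseteq V\setminus U$ with $1\le|J|\le j_0$ is \emph{poor} for $U$ if it has fewer than $h$ common neighbors in~$U$.

\begin{lemma}\label{lem:pseudo}
Whp the following assertions hold.
\begin{itemize}
\item[(i)] All degrees are at most $2d$. If $|A|\le\ell$ and $nq^{|A|}\ge w^*$, then $|\Ncap(A)|\ge(1-1/\ell)nq^{|A|}$.
\item[(ii)] For all $X,Z\subseteq V$, the number of adjacent pairs in $X\times Z$ is at most $4q|X||Z|+12\ell(|X|+|Z|)$.
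\item[(iii)] Let $2\le a\le\ell$, and let $U$ be a subset of size $u=u_a$ of an $a$-core. At most $t_a$ vertices outside $U$ have fewer than $3qu/4$ neighbors in $U$, and at most $\ell^3/q$ have fewer than $(1-1/\ell)qu$.
\item[(iv)] In Range II, for each $U$ as in (iii), some set of at most $n^{0.11}$ vertices meets all sets that are poor for~$U$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The definition of $\xi$ is equivalent to $nq^{k-1}/w^*=q^{k-\xi}$. Hence the upper bounds follow from Lemma~\ref{lem:upper} in Section~\ref{sec:upper}. Since $\chi_c(\Gnp)\ge2$ whp, it remains to show, for fixed $\eps>0$ and $k=k(n)\ge2$, that
\begin{equation}\label{eq:goal}
nq^{k-1}\ge(1+2\eps)w^*\qquad\text{implies that whp}\qquad\chi_c(\Gnp)>k .
\end{equation}
The assumption in~\eqref{eq:goal} gives $nq^{2k-1}\ge1$, and thus~\eqref{eq:range} and $k\le\ell$. If $nq^3<L^5$, then $q=n^{-1/3+o(1)}$ and $k=2$; this case is treated in Section~\ref{sec:two}. So assume that $nq^3\ge L^5$. In Range I we have $m=L\sqrt d\,(nq^3)^{-1/4}$, and therefore in both ranges
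\begin{equation}\label{eq:km}
km\le r\qquad\text{and}\qquad \ell m\le u_a .
\end{equation}

Assume that the conclusions of Theorems~\ref{thm:common} and~\ref{thm:large} and Lemma~\ref{lem:pseudo} hold, and that $V$ is partitioned into $k$ admissible classes, some of which may be empty. We find distinct classes $W_1,\dots,W_{k-1}$ and distinct vertices $v_1,\dots,v_{k-1}$ such that $v_i$ has fewer than $m$ neighbors in $W_i$.

Suppose that the first $j\le k-2$ classes and vertices have been chosen. Put $A:=\{v_1,\dots,v_j\}$ and $a:=k-j\ge2$. By Lemma~\ref{lem:pseudo}(i) and~\eqref{eq:param},
\[
|\Ncap(A)|\ge\tfrac12w^*q^{1-a}\ge2au_a .
\]
Here the last inequality uses $1/q\ge L^3$ in Range I, and $q\ll1$ in Range II. The classes $W_1,\dots,W_j$ together contain at most $jm\le u_a$ vertices of $\Ncap(A)$. So one of the other $a$ classes, say $W_{j+1}$, contains at least $u_a$ vertices of the $a$-core of $\Ncap(A)$. As $W_{j+1}$ is admissible, Theorem~\ref{thm:large} with $Y=V\setminus W_{j+1}$ yields a vertex $v_{j+1}$ with fewer than $m$ neighbors in $W_{j+1}$. It does not lie in $A$, because each vertex of $A$ has at least $u_a$ neighbors in $W_{j+1}$.

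Finally let $A=\{v_1,\dots,v_{k-1}\}$. Then $|\Ncap(A)|\ge(1+\eps)w^*$, and by~\eqref{eq:km} all but at most $r$ vertices of $\Ncap(A)$ lie in the last class. This contradicts Theorem~\ref{thm:common}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold} and Corollary~\ref{cor:poly}]
We have $(nq^{k-1}/w^*)^2=enq^{2k-1}/(2\log(nq))$. For $q\ge n^{-1/2}$ this expression increases with $q$, and at $q=cq_k$ with fixed $c>0$ it equals $c^{2k-1}+o(1)$. So Theorem~\ref{thm:threshold} follows from~\eqref{eq:goal} and Lemma~\ref{lem:upper}. The corollary follows since $q_k=\Theta((\ell/n)^{1/(2k-1)})$.
\end{proof}

\section{Proof of first technical result: Theorem~\ref{thm:common}}\label{sec:common}

\subsection{Exponential bounds from edit distances (Harris' inequality)}
Let $\Pr$ be a product measure on $\{0,1\}^E$, with $E$ finite and all marginals in $(0,1)$. Write $|\omega|$ for the number of ones in $\omega$. Let $\Pr^s$ be the product measure with $\Pr^s(\omega)\propto e^{s|\omega|}\Pr(\omega)$, in which the odds of each coordinate are multiplied by $e^s$. The next lemma is the inequality of Grimmett and Piza~\cite{GP} in integrated form; see also~\cite[Section~2.5]{Grimmett}.

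\begin{lemma}\label{lem:GP}
Let $\mathcal A$ be a non-empty increasing event. Let $H(\omega)$ be the least number of zeros of $\omega$ that must be changed to ones to reach $\mathcal A$. Then $\Pr(\mathcal A)\le\exp(-\delta\,\E^\delta H)$.
\end{lemma}
\begin{proof}
The function $|\omega|+H(\omega)$ is increasing, and $H$ vanishes on $\mathcal A$. By Harris' inequality~\cite{Harris}, which says that increasing functions are positively correlated under product measures, we have for $0\le s\le\delta$ that
\[
\frac{d}{ds}\log\Pr^s(\mathcal A)=\E^s\bigl(|\omega|\bigm|\mathcal A\bigr)-\E^s|\omega|\ \ge\ \E^sH\ \ge\ \E^\delta H .
\]
The last step holds because $H$ is decreasing. Now integrate, and use $\Pr^\delta(\mathcal A)\le1$.
\end{proof}

If the odds $q/(1-q)$ of an edge are multiplied by $e^{\pm\delta}$, then its probability of being absent becomes $e^{-\theta'}$ for some $\theta'\in[e^{-\delta}\theta,e^{\delta}\theta]$, by concavity of $\log(1+x)$.

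\subsection{Independent dominating sets at the critical size (second moments)}
\begin{lemma}\label{lem:fixed}
Let $W,Y$ be fixed disjoint vertex sets with $|W|=w:=\lceil(1+\eps/2)w^*\rceil$ and $|Y|=(1-o(1))n$. The probability that no independent subset of $W$ dominates $Y$ is at most $\exp(-\sqrt d/(2\ell^{11}))$.
\end{lemma}
\begin{proof}
Encode a pair inside $W$ by $1$ if it is an edge, and a pair between $W$ and $Y$ by $1$ if it is a non-edge. The event in question is then increasing. By Lemma~\ref{lem:GP}, it suffices to prove that $H\ge\sqrt d/\ell^9$ holds with $\Pr^\delta$-probability at least $1/2$.

We work under $\Pr^\delta$ from now on. Pairs inside $W$ are non-edges with probability $e^{-\theta_1}$, and pairs between $W$ and $Y$ with probability $e^{-\theta_2}$, where $\theta_1,\theta_2=(1+O(\delta))\theta$. Put
\[
y:=\log(2d/\log d),\qquad K:=\lfloor y/\theta\rfloor,\qquad \pi:=e^{-\theta_2K},\qquad\lambda:=K^2/w .
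\]
Then $\theta_1K$ and $\theta_2K$ both equal $y+o(1)$. Moreover,
\begin{equation}\label{eq:basic}
K=(1+o(1))\frac{\log d}{q},\qquad n\pi=(\tfrac12+o(1))K,\qquad \frac{Ke^{y/2}}{w^*}=\sqrt e+o(1),\qquad \lambda=O\Bigl(\frac{\ell^{3/2}}{q\sqrt d}\Bigr).
\end{equation}
Let $X$ count the independent $K$-subsets of $W$ that dominate $Y$. Its mean is
\[
\mu=\binom wKe^{-\theta_1\binom K2}(1-\pi)^{|Y|}=\Bigl((1+o(1))\frac{ew}{K}e^{-y/2}e^{-1/2}\Bigr)^K=\bigl(1+\eps/2+o(1)\bigr)^K .
\]
Let $f(i)$ be the probability that two independent uniform $K$-subsets of $W$ share exactly $i$ vertices, so that $\sum_iif(i)=\lambda$. For two sets sharing $i$ vertices, the probability that both are counted by $X$, divided by the product of the individual probabilities, equals
\[
g(i):=e^{\theta_1\binom i2}\Bigl(1+\frac{\pi^2(e^{\theta_2i}-1)}{(1-\pi)^2}\Bigr)^{|Y|}\ \ge1 .
\]
We have $g(0)=1$ and $g(K)=\binom wK/\mu$. We claim that
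\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{i}i\,f(i)\bigl(g(i)-1\bigr)\le\ell^8/\sqrt d .
\end{equation}
To prove this, set $i_0:=\min\{\ell^3,q^{-1/2}\}$ and $i_1:=K-\lceil10/q\rceil$, and note that
\begin{equation}\label{eq:logg}
\log g(i)\le\theta_1i^2/2+2n\pi^2(e^{\theta_2i}-1).
\end{equation}

\textbf{Case $i\le i_0$: } Since $n\pi^2=O(\ell^2/(nq^2))=o(1)$, we have $g(i)-1=O(qi^2)=O(q\ell^6)$. These terms contribute $O(q\ell^6\lambda)=O(\ell^{7.5}/\sqrt d)$ to $\Sigma$.

\textbf{Case $i_0<i\le i_1$: } By convexity $e^{\theta_2i}-1\le i/(K\pi)$, so the last term in~\eqref{eq:logg} is at most $2i$. Using $f(i)\le\binom Ki(K/w)^i$, we get
\[
f(i)g(i)\le\phi(i)^i,\qquad\text{where}\quad\phi(i):=e^3\lambda e^{\theta_1i/2}/i .
\]
The function $\phi$ is convex. By~\eqref{eq:basic} we have $\phi(i_0)=o(1)$ and $\phi(i_1)\le e^{3+1/2-5}+o(1)<1/2$. Hence $f(i)g(i)\le2^{-i}$, which is at most $n^{-3}$ if $i\ge\min\{\ell^3,K/2\}$. If $i$ is smaller than this, then $i_0=q^{-1/2}<\ell^3$. In that case $\lambda=n^{-1/2+o(1)}$ and $\phi(i)\le n^{-1/5}$, so again $f(i)g(i)\le n^{-3}$, as $i_0\to\infty$.

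\textbf{Case $i>i_1$: } Write $i=K-j$, where $j\le\lceil10/q\rceil=o(K)$. Since $g(i)\le g(K)e^{-\theta_1j(K-j)}$, we have
\[
f(i)g(i)\le\frac1\mu\binom Kj\frac{\bigl(we^{-\theta_1(K-j)}\bigr)^j}{j!}\le\frac{\exp\bigl(o(K)+O(we^{-y})\bigr)}{\mu}=\frac{e^{o(K)}}{\mu}\le n^{-3},
\]
where we used $K\gg\ell$. The last two cases contribute at most $1/n$ to $\Sigma$, which proves~\eqref{eq:Sigma}.

It follows that $\E X^2\le(1+\Sigma)\mu^2=(1+o(1))\mu^2$. Let $X_x$ be the number of sets counted by $X$ that contain the vertex $x$, and put
\[
Q:=\sum_{x\in W}(X_x-KX/w)^2=\sum_{x\in W}X_x^2-\lambda X^2 .
\]
Then
\[
\E Q=\mu^2\sum_if(i)g(i)(i-\lambda)=\mu^2\sum_if(i)(g(i)-1)(i-\lambda)\le\mu^2\Sigma .
\]
By the inequalities of Chebyshev and Markov, with probability at least $1/2$ we have both $X\ge\mu/2$ and $Q\le4\mu^2\ell^8/\sqrt d$. On this event, the Cauchy--Schwarz inequality shows that every $Z\subseteq W$ with $|Z|\le\sqrt d/\ell^9$ satisfies
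\[
\sum_{x\in Z}X_x\le|Z|KX/w+\sqrt{|Z|Q}=o(X).
\]
Changing one pair only affects sets that contain a specified endpoint of it in $W$. Hence $H>\sqrt d/\ell^9$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Fix $A$ and $R$, and expose the pairs that meet $A$. If $|\Ncap(A)|\ge(1+\eps)w^*$, let $W$ consist of the $w$ smallest elements of $\Ncap(A)\setminus R$, and let $Y:=V\setminus(A\cup W)$. Lemma~\ref{lem:fixed} involves only unexposed pairs, and every non-empty subset of $W$ dominates $A$. So the failure probability is at most $n^{\ell+r+2}\exp(-\sqrt d/(2\ell^{11}))=o(1)$.
\end{proof}

\section{Proof of second technical result: Theorem~\ref{thm:large}}\label{sec:large}
We proceed in three steps. We first show that a well-spread family of vertex sets is extremely likely to contain an independent set. We then construct well-spread families of dominating sets, and finish with a union bound.

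\subsection{Probabilistic part: well-spread families contain an independent set}
\begin{lemma}\label{lem:spread}
Let $j\ge1$ be an integer, let $t,K\ge1$ with $\theta K\le2\ell$, and put $\beta:=e^{2\theta(t+2)}$ and $\tau:=j(K+t)$. Let $S_1,S_2$ be random subsets of a set $B\subseteq V$, independent of $\Gamma[B]$, such that $|S_1|\le t$, $|S_2|\le K$ and
\begin{equation}\label{eq:spread}
\Pr(J_1\subseteq S_1,\ J_2\subseteq S_2)\le2\rho_1^{|J_1|}\rho_2^{|J_2|}\qquad\text{for all }J_1,J_2\subseteq B .
\end{equation}
Suppose that
\begin{equation}\label{eq:cond}
\beta\tau\rho_1\le1/2\qquad\text{and}\qquad\beta\tau\rho_2\max\{1,e^{\theta K/2}/K\}\le1/20 .
\end{equation}
Then, with $\rho:=\max\{\rho_1,\rho_2\}$, the probability that no possible value of $S:=S_1\cup S_2$ is independent in $\Gamma[B]$ is at most
\[
\exp\bigl(-1/(64\,\ell^2\beta^2\rho^2n^{2/j})\bigr).
\]
\end{lemma}
\begin{proof}
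The event in question is increasing in the edges of $\Gamma[B]$, and we may assume that it is non-empty. Let $e^{-\theta_1}$ be the probability of a non-edge under $\Pr^\delta$. We first show that every pair $z\subseteq B$ and every $T\subseteq B$ with $|T|\le\tau$ satisfy
\begin{equation}\label{eq:overlap}
\E\Bigl[\ind{z\subseteq S}\,e^{\theta_1\binom{|S\cap T|}2}\Bigr]\le\Lambda:=32\beta^2\rho^2 .
\end{equation}
Split $(S\cap T)\setminus z$ into $J_1\subseteq S_1$ and $J_2\subseteq S_2$, of sizes $i_1\le t$ and $i_2\le K$. Then
\[
e^{\theta_1\binom{|S\cap T|}2}\le e^{\theta_1i_2^2/2}\beta^{i_1+i_2+2}.
\]
Summing over $J_1$, $J_2$ and the four ways to place the vertices of $z$ in $S_1$ or $S_2$, we bound the left-hand side of~\eqref{eq:overlap} by
\[
8\beta^2\rho^2\cdot\sum_{i_1\ge0}(\beta\tau\rho_1)^{i_1}\cdot\Bigl[1+\sum_{1\le i_2\le K}\bigl(e\beta\tau\rho_2\,e^{\theta_1i_2/2}/i_2\bigr)^{i_2}\Bigr].
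\]
By convexity, $e^{\theta_1i/2}/i\le2\max\{1,e^{\theta K/2}/K\}$ for $1\le i\le K$. So by~\eqref{eq:cond} each of the last two factors is at most $2$, which proves~\eqref{eq:overlap}.

Let $\nu$ be the law of $S$, and define the following functions of $\Gamma[B]$:
\[
X:=\sum_{I}\nu(I)e^{\theta_1\binom{|I|}2}\ind{I\text{ is independent}},\qquad
X_z:=\sum_{I\supseteq z}\nu(I)e^{\theta_1\binom{|I|}2}\ind{I\text{ is independent}} .
\]
Then $\E^\delta X=1$. We now use the moment argument familiar from upper tail estimates~\cite{JOR}. Condition on at most $j$ given sets from the support of $\nu$ being independent, and let $T$ be their union. A further set $I$ is then independent with probability at most $\exp(-\theta_1\binom{|I|}2+\theta_1\binom{|I\cap T|}2)$. By~\eqref{eq:overlap}, the conditional mean of $X_z$ is thus at most $\Lambda$. Expanding the product one factor at a time gives $\E^\delta[XX_z^j]\le\Lambda^j$. Consequently $\E^\delta[X\ind{X_z>\Lambda n^{2/j}}]\le n^{-2}$, and summing over $z$ yields
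\[
\E^\delta\bigl[X\ind{\max_zX_z\le\Lambda n^{2/j}}\bigr]\ge1/2 .
\]
If adding $H$ edges destroys all independent sets in the support of $\nu$, then $X\le H\max_zX_z$. Hence $\E^\delta H\ge1/(2\Lambda n^{2/j})$, and Lemma~\ref{lem:GP} completes the proof.
\end{proof}

\subsection{Combinatorial part: well-spread families of dominating sets}
Fix $2\le a\le\ell$ and write $u:=u_a$. A \emph{frame} consists of a set $U$ of size $u$ and of at most $t_a$ pairwise disjoint \emph{lists} of size $h$, which may intersect $U$. Let $B$ be the union of $U$ and the lists. Let $Y_B$ be the set of vertices outside $B$ with at least $3qu/4$ neighbors in $U$. The frame is \emph{good} if
\begin{itemize}
\item every vertex of $U$ has at most $2d$ neighbors in $Y_B$,
\item at most $\ell^3/q$ vertices of $Y_B$ have fewer than $(1-1/\ell)qu$ neighbors in $U$, and
\item in Range II, some set $Z^*$ of at most $n^{0.11}$ vertices meets every subset of $Y_B$ that is poor for $U$.
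\end{itemize}
Both $Y_B$ and goodness depend only on the pairs between $B$ and $V\setminus B$. A \emph{solution} of the frame is an independent subset of $B$ that meets every list and dominates $Y_B$.

\begin{lemma}\label{lem:frame}
Fix a frame, and condition on an outcome of the pairs between $B$ and $V\setminus B$ for which it is good. Then it has no solution with probability at most $n^{-u-t_ah-2}$.
\end{lemma}

In each range we construct random sets $S_1,S_2$ whose union always meets every list and dominates $Y_B$, and then apply Lemma~\ref{lem:spread}.

\begin{proof}[Proof of Lemma~\ref{lem:frame} in Range I]
Let $S_1$ consist of one uniformly random vertex from each list, chosen independently. To construct $S_2$, first form $S'\subseteq U$ by including each vertex independently with probability
\[
\sigma:=(\log(d\ell)+2)/(qu).
\]
Let $p_v$ be the probability that $v\in Y_B$ has no neighbor in $S'$. Then $p_v\le d^{-3/4}$, and $p_v\le1/(d\ell)$ if $v$ has at least $(1-1/\ell)qu$ neighbors in $U$. So for every $x\in U$, the sum of $p_v$ over the neighbors $v\in Y_B$ of $x$ is at most $2/\ell+\ell^3d^{-3/4}/q\le3/\ell$.

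Write $\mathcal D(Z)$ for the event that $S'$ dominates $Z$. For $J\subseteq U$ put $Z_J:=Y_B\setminus\Ncup(J)$. The event $\mathcal D(Z_J)$ does not depend on $S'\cap J$. Together with Harris' inequality, this gives
\begin{gather*}
\Pr\bigl(J\subseteq S',\ \mathcal D(Y_B)\bigr)\le\sigma^{|J|}\,\Pr(\mathcal D(Z_J)),\\
\Pr(\mathcal D(Y_B))\ge\Pr(\mathcal D(Z_J))\prod_{v\in Y_B\setminus Z_J}(1-p_v)\ge\Pr(\mathcal D(Z_J))\,e^{-4|J|/\ell}.
\end{gather*}
Hence $\Pr(J\subseteq S'\mid\mathcal D(Y_B))\le(\sigma e^{4/\ell})^{|J|}$. Put $K:=(\log(d\ell)+10)/q$, so that $u\sigma e^{4/\ell}\le K-2/q$ and $K\le2\ell/q$. Summing over $J$ with weights $\ell^{-|J|}$, and then using Markov's inequality, we obtain
\[
\Pr\bigl(|S'|>K\bigm|\mathcal D(Y_B)\bigr)\le\frac{\E\bigl[(1+1/\ell)^{|S'|}\bigm|\mathcal D(Y_B)\bigr]}{(1+1/\ell)^K}\le\frac{e^{(K-2/q)/\ell}}{(1+1/\ell)^K}\le e^{-1/(q\ell)}\le\frac12 .
\]
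Let $S_2$ be independent of $S_1$, and distributed as $S'$ conditioned on $\mathcal D(Y_B)$ and $|S'|\le K$. Then~\eqref{eq:spread} holds with $\rho_1=1/h$ and $\rho_2=2\sigma$.

Take $t=t_a$ and $j=\lceil\ell\rceil$. Then $\beta\le\ell^{O(1)}$ and $\tau\le\ell^{O(1)}/q$. By~\eqref{eq:range} and~\eqref{eq:param},
\[
L/q\le m\le L\sqrt d,\qquad \sigma\le\frac{2\ell}{L\sqrt d},\qquad \max\{1,e^{\theta K/2}/K\}\le\ell^{O(1)}q\sqrt d .
\]
So both left-hand sides in~\eqref{eq:cond} are at most $\ell^{O(1)}/L$, and $\rho\le\ell^{O(1)}/m$. Since $b$ is large, Lemma~\ref{lem:spread} applies and bounds the failure probability by $\exp(-m^2/\ell^{O(1)})$. This suffices, because $u=m^2/L$ and $t_ah\le\ell m/q\le\ell m^2/L$.
\end{proof}

When $q$ tends to zero very slowly, we cannot afford powers of $\ell$ in the size of $U$. We therefore sample fewer vertices, and then repair the undominated vertices in large blocks.

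\begin{proof}[Proof of Lemma~\ref{lem:frame} in Range II]
Here $1/q=n^{o(1)}$, $u=n^{1/2+o(1)}$ and $h=n^{0.4}$. Put
\[
K:=\lceil\theta^{-1}\log(d/j_0)\rceil=(1+o(1))\ell/q .
\]
Draw $K$ vertices of $U$ independently and uniformly. Let $Y'$ be the set of vertices in $Y_B$ that are adjacent to none of them. Each $v\in Y_B$ lies in $Y'$ with probability at most $e^{-3qK/4}\le n^{-0.7}$. If $v$ has at least $(1-1/\ell)qu$ neighbors in $U$, this probability is $O(e^{-\theta K})=O(j_0/d)$. Thus $\E|Y'|=O(j_0/q)$, and whp $Y'\cap Z^*=\emptyset$. So there is an absolute constant $c$ such that the event
\[
\mathcal E:=\{|Y'|\le cj_0/q\text{ and }Y'\cap Z^*=\emptyset\}
\]
has probability at least $1/2$. Let $S_2$ be the set of drawn vertices, conditioned on $\mathcal E$.

Given $S_2$, split $Y'$ into at most $\lceil c/q\rceil$ blocks of size at most $j_0$. No block is poor, so each has at least $h$ common neighbors in $U$. Form $S_1$ by choosing, independently and uniformly, one common neighbor in $U$ of each block and one vertex from each list. With $t:=t_a+\lceil c/q\rceil$, condition~\eqref{eq:spread} holds for $\rho_1=t/h$ and $\rho_2=K/u$.

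Take $j=10$. Then $\beta\le a^{O(1)}$ and $\tau\le20K=n^{o(1)}$, so $\beta\tau\rho_1$ and $\beta\tau\rho_2$ are both $o(1)$. Since $e^{\theta K}=O(d\log(1/q)/\ell)$, we also have
\[
\beta\tau\rho_2\,e^{\theta K/2}/K\le a^{O(1)}Ke^{\theta K/2}/u\le a^{O(1)}\sqrt{\log(1/q)}\;w^*/u=o(1),
\]
by the choice of $u$ in~\eqref{eq:param}. Hence~\eqref{eq:cond} holds. As $\rho=n^{-0.4+o(1)}$, Lemma~\ref{lem:spread} bounds the failure probability by $\exp(-n^{0.6-o(1)})$. This suffices, because $u+t_ah=n^{1/2+o(1)}$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:large}}
For each $a$ there are at most $n^{u_a+t_ah+1}$ frames. By Lemma~\ref{lem:frame}, whp every good frame has a solution. Assume this, and assume the assertions of Lemma~\ref{lem:pseudo}.

Given $W$ and $Y$, choose $U\subseteq W$ of size $u=u_a$ inside an $a$-core. Let $Z$ be the set of vertices in $Y$ with fewer than $3qu/4$ neighbors in $U$. By Lemma~\ref{lem:pseudo}(iii), $|Z|\le t_a\le\ell/q$. For $X\subseteq Z$ put $X':=\Ncup(X)\cap W$. Lemma~\ref{lem:pseudo}(ii) gives
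\[
m|X|\le16\ell|X'|+12\ell|X|,
\]
and hence $|X'|\ge h|X|$. By Hall's theorem there are pairwise disjoint lists of size $h$, one for each $v\in Z$, consisting of neighbors of $v$ in $W$. These lists and $U$ form a frame with $B\subseteq W$, and it is good by Lemma~\ref{lem:pseudo}. A solution dominates $Z$ because it meets every list, and it dominates $Y\setminus Z\subseteq Y_B$. \qed

\section{Refinement for two colors: edge-probabilities with $q=n^{-1/3+o(1)}$}\label{sec:two}
In this section we prove~\eqref{eq:goal} in the remaining case $1\le nq^3<L^5$, where $k=2$. We are in Range~I. Each of $1/q$, $nq^2$, $m$ and $r$ equals $n^{1/3+o(1)}$, and $u:=u_2=n^{2/3+o(1)}$. The obstacle is that $m$ may now exceed $r$. We overcome it by showing that, in one of the two classes, only few outside vertices have too few neighbors, and by dominating those in advance.

Put $s:=\lceil n^{0.02}\rceil$ and $D:=snq^2/4$. By Chernoff bounds and union bounds, whp the following hold.
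\begin{itemize}
\item[(a)] Any two vertices have at most $2nq^2$ common neighbors, and any three have at most $2nq^3+\ell^2=n^{o(1)}$.
\item[(b)] Every vertex has at most $8qu$ neighbors in $\{1,\dots,4u\}$.
\item[(c)] If $|A|=s$, then $|\Ncup(A)|\ge4u$, and every vertex outside $A$ has at least $2D$ neighbors in $\Ncup(A)$.
\end{itemize}
For (c), note that there are at most $n^{s+1}$ choices, and that each fails with probability $\exp(-\Omega(snq^2))$. We assume (a)--(c), together with the conclusions of Theorems~\ref{thm:common} and~\ref{thm:large} and Lemma~\ref{lem:pseudo}.

Suppose that $V=W_1\cup W_2$ is a partition into admissible sets, where $W_1$ contains at least half of the $2$-core $\{1,\dots,4u\}$. All degrees are at least $(1+\eps)w^*$. So by Theorem~\ref{thm:common} with $|A|=1$, every vertex has more than $r$ neighbors in each of the two classes.

\subsection{Dominating a few vertices in advance}
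We claim the following. If $W\in\{W_1,W_2\}$, and $Z\subseteq V\setminus W$ and $A\subseteq V$ both have size at most $n^{0.03}$, then there is an independent set $S_0\subseteq W\setminus A$ with $|S_0|\le|Z|$ that dominates $Z$.

Indeed, we can greedily choose, for each $v\in Z$, a set of $\lceil n^{0.1}\rceil$ neighbors in $W\setminus A$, so that these sets are disjoint. By Lemma~\ref{lem:pseudo}(ii), their union spans $O(\ell n^{0.13})$ edges. If we pick one uniformly random vertex from each set, the expected number of edges among the picked vertices is $O(\ell n^{-0.07})<1$. This proves the claim.

Given such a set $S_0$, define
\[
W':=W\setminus(S_0\cup\Ncup(S_0))\qquad\text{and}\qquad Y:=V\setminus(W\cup\Ncup(S_0)),
\]
and note that $Y\cap Z=\emptyset$. If Theorem~\ref{thm:large} applies to $W'$ and $Y$, then it provides an independent set whose union with $S_0$ is an independent subset of $W$ dominating $V\setminus W$. This contradicts the admissibility of $W$.

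\subsection{Choosing the color class}
Let $Z_1$ be the set of vertices in $W_2$ with fewer than $n^{0.36}$ neighbors in $W_1$.

\textbf{Case $|Z_1|<s$: } Apply the claim with $W=W_1$, $Z=Z_1$ and $A=\emptyset$. By (a), every vertex of $Y$ has at least $n^{0.36}-2snq^2\ge m$ neighbors in $W'$. By (b), the set $W'$ contains at least $2u-s(1+8qu)\ge u$ vertices of $\{1,\dots,4u\}$. So Theorem~\ref{thm:large} applies, a contradiction.

\textbf{Case $|Z_1|\ge s$: } Choose $A\subseteq Z_1$ of size $s$, and put $N:=\Ncup(A)$ and $R:=N\cap W_1$. Then $|R|\le sn^{0.36}$. Let $Z_2$ be the set of vertices in $W_1$ with fewer than $D$ neighbors in $N\cap W_2$. By (c), each of them has at least $D$ neighbors in $R$. Since $4q|R|+12\ell\le D/2$, Lemma~\ref{lem:pseudo}(ii) gives
\[
|Z_2|\le24\ell|R|/D\le n^{0.03}.
\]
Apply the claim with $W=W_2$, $Z=Z_2$ and this set $A$. The sets $Y$, $S_0$ and $A$ are pairwise disjoint. By the bound on triples in (a), every vertex of $Y$ has at least $D-|S_0|\,s\,n^{o(1)}\ge m$ neighbors in $W'$. By the bound on pairs in (a), all but at most $|R|+|S_0|(1+2snq^2)=o(u)$ vertices of $N$ lie in $W'$. Hence $W'$ contains at least $u$ vertices of the $2$-core of $N$. So Theorem~\ref{thm:large} applies again, and this contradiction completes the proof of~\eqref{eq:goal}. \qed

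\section{Deferred standard proofs: pseudorandom properties}\label{sec:deferred}
We use the Chernoff bounds~\cite[Theorem~2.1]{JLR}: a binomial random variable with mean $\mu$ is at most $\mu-x$ with probability at most $e^{-x^2/(2\mu)}$, and at least $\mu+x$ with probability at most $e^{-x^2/(2\mu+2x/3)}$.

\begin{proof}[Proof of Lemma~\ref{lem:pseudo}]
For (i), there are at most $n^{\ell+1}$ binomial variables to consider. Each has mean at least $\sqrt n/2$, and so deviates as described with probability $\exp(-\Omega(\sqrt n/\ell^2))$.

For (ii), the number of edges with one end in $X$ and the other in $Z$ is binomial with mean at most $q|X||Z|$. It exceeds $2q|X||Z|+6\ell(|X|+|Z|)$ with probability at most $n^{-2(|X|+|Z|)}$. A union bound over non-empty $X$ and $Z$ gives (ii), since each edge accounts for at most two pairs.

For (iii), fix $a$ and $A$, and expose the pairs that meet $A$. There are $e^{o(u)}$ choices of $a$ and $A$, and at most $2(2ea)^u$ choices of $U$. The vertices outside $U\cup A$ have independent binomial numbers of neighbors in $U$, with mean $qu\ge n^{1/3}$. The probability that at least $x$ of them have fewer than $3qu/4$ neighbors is at most $(ne^{-qu/32})^x\le e^{-xqu/40}$. For the bound $(1-1/\ell)qu$, the corresponding probability is at most $e^{-xqu/(3\ell^2)}$. The union bound thus succeeds for $x=90\log(2a)/q$ and $x=\ell^3/(2q)$, respectively. Finally, the vertices of $A$ are adjacent to all of $U$ if the core comes from $\Ncap(A)$, and otherwise there are at most $1/q$ of them.

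For (iv), fix any set $U$ of size $u_a=n^{1/2+o(1)}$. A set of at most $j_0$ vertices outside $U$ has in expectation at least $u_aq^{j_0}\ge n^{0.45}$ common neighbors in $U$. It is therefore poor with probability at most $\exp(-n^{0.45}/8)$, and these events are independent for disjoint sets. By a union bound, whp no $U$ has $n^{0.1}$ pairwise disjoint poor sets. The union of a maximal family of disjoint poor sets then has size at most $j_0n^{0.1}\le n^{0.11}$, and it meets all poor sets.
\end{proof}

\section{Upper bounds on the clique chromatic number}\label{sec:upper}
We use the greedy coloring of~\cite{MMP}, with a first moment estimate that is precise to the leading constant.

\begin{lemma}\label{lem:upper}
Fix $\eps>0$. If $n^{-2/3}\le q\ll1$ and $k=k(n)\ge2$ satisfy $nq^{k-1}\le(1-2\eps)w^*$, then whp $\chi_c(\Gnp)\le k$. If $q\le n^{-1/2}$, then whp $\chi_c(\Gnp)\le2$.
\end{lemma}
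\begin{proof}
If $q<n^{-2/3}$, then whp all degrees are at most $2n^{1/3}$, so there are two vertices with disjoint closed neighborhoods. Every maximal independent set meets both, and two colors suffice. For $n^{-2/3}\le q\le n^{-1/2}$, the second assertion follows from the first with $k=2$.

For the first assertion we may take $k$ minimal, so that $k\le\ell$. Put $A:=\{1,\dots,k-1\}$. Give each vertex outside $A\cup\Ncap(A)$ the least color $i\in A$ such that it is not adjacent to $i$, and give $A\cup\Ncap(A)$ the color $k$. For $i<k$, color class $i$ avoids the closed neighborhood of $i$ and is thus admissible. An independent set of color $k$ lies inside $A$ or inside $\Ncap(A)$. Whp some vertex outside $A$ has no neighbor in $A$, because $n(1-q)^k=n^{1-o(1)}$. It remains to show that $\Ncap(A)$ is admissible.

Expose the pairs that meet $A$. Whp $w:=|\Ncap(A)|\le(1-\eps)w^*$, and then $Y:=V\setminus(A\cup\Ncap(A))$ has size $(1-o(1))n$. Let $E_j$ be the expected number of independent $j$-subsets of $\Ncap(A)$ that dominate $Y$. Write $y:=\log(2d/\log d)$, $x:=\theta j$ and $z:=x-y$. From $E_j\le(ew/j)^je^{-\theta\binom j2}\exp(-|Y|e^{-x})$ and the definition of $w^*$ we get
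\[
\theta\log E_j\le x\Bigl[\frac{1-z}2+\log\frac{\log d}{x}-\eps+o(1)\Bigr]-(1-o(1))\frac{\log d}2\,e^{-z},
\]
uniformly in $j$. We bound the right-hand side in three cases.
\begin{itemize}
\item If $z\ge2$, it is at most $-x/3\le-y/3$.
\item If $-3\le z\le2$, then $x=(1+o(1))\log d$. Since $1-z\le e^{-z}$, it is at most $-(\eps-o(1))\log d$.
\item If $z\le-3$, then $x\le\log d$ and $x\log(\log (d)/x)\le\log(d)/2$. So it is at most $\frac12(2-z-e^{-z}/2)\log d\le-\log d$.
\end{itemize}
Since $\theta\to0$ and $\log d=\Theta(\ell)$, we obtain $E_j\le n^{-2}$ for every $j$. Hence $\sum_jE_j=o(1)$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}
We end with two questions suggested by our results.
\begin{itemize}
\item \textbf{Critical windows.} Theorem~\ref{thm:threshold} determines the location of each threshold, but not its width.
\begin{problem}
For fixed $k\ge2$, determine the width of the window around $q_k$ in which $\Pr(\chi_c(\Gnp)\le k)$ drops from $1-o(1)$ to $o(1)$.
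\end{problem}
\item \textbf{Hitting times.} Our proof identifies common neighborhoods as the obstruction. Consider the process that deletes the edges of $K_n$ in uniformly random order, and let $\Gamma$ be the graph of deleted edges.
\begin{problem}
For fixed $k\ge2$, does the process whp first lose $k$-clique-colorability at exactly the first step at which $\Ncap(A)$ contains a maximal independent set of $\Gamma$ for every set $A$ of $k-1$ vertices?
\end{problem}
\end{itemize}

\end{document}
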